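\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\OV}{\mathcal O_V}
\newcommand{\Lm}{L^{({\rm m})}}
\newcommand{\vac}{|0\rangle}

\title{Exact Gauge Invariants for $a$-Gauge Solutions\\ in Open String Field Theory at Infinite Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of cubic open string field theory that obey Asano and Kato's $a$-gauge condition at all levels, for every $a\ne1$, including the Siegel and Landau gauges. Any level-truncated numerical solution can be taken as the low-level part. Every component of the equation of motion holds in the limit of infinite truncation level, and the action and the gauge invariant overlap converge exactly to Schnabl's values. In the Siegel gauge the solution can be chosen normalizable and arbitrarily close to the numerical one. We also obtain the same field from an analytic tachyon vacuum by an explicit gauge transformation, given as a series of wedge states. Convergence is componentwise, and in this sense solutions are not unique: the first construction can produce any values of the two invariants. Agreement in these tests therefore does not by itself imply gauge equivalence.
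\end{abstract}

\section{Introduction}

The tachyon vacuum of cubic open string field theory \cite{Witten} has two descriptions. Level truncation gives a numerical solution in the Siegel gauge \cite{SZ}, and wedge states give Schnabl's analytic solution \cite{Schnabl}. Their vacuum energies and gauge invariant overlaps agree to good accuracy \cite{KKT}, and they are expected to lie on one gauge orbit.

Kishimoto and Takahashi \cite{KT} tested this expectation in the $a$-gauges of Asano and Kato \cite{AK1,AK2}. This family contains the Siegel gauge $(a=0)$ and the Landau gauge $(a=\infty)$. Away from $a=1$, they found that both invariants approach Schnabl's values as the level increases. At level $12$ in the Landau gauge, for example, the normalized action is $0.981$ and the overlap is $0.967$. They also checked the equations of motion omitted from their iteration, following the Siegel gauge test of Ref.~\cite{HS}. Later calculations reached level $20$ in the $a$-gauge \cite{K21} and level $30$ in the Siegel gauge \cite{KS}. All these results concern finite levels. To our knowledge, no field in any of these gauges has been proved to solve the equation of motion with Schnabl's invariants at infinite level.

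The purpose of this paper is to construct such fields and to determine what their existence implies. We will show that each numerical solution can be completed, by adding higher levels only, to a field for which the tests of the invariants and of every component of the equation of motion become exact. We will then relate this field to an analytic solution by a gauge transformation $U=1+\Lambda$ with $\Lambda*\Lambda=0$.

Both constructions have a large freedom, which limits their interpretation. The first can produce arbitrary values of the invariants, and the second can produce an arbitrary Fock expansion. We do not prove that the numerical solutions themselves converge, or that they are equivalent to Schnabl's solution in a topology in which the star product is continuous.

There are earlier indications that Fock coefficients distinguish gauge orbits poorly. Pure gauge solutions can approach the tachyon vacuum coefficient by coefficient \cite{Okawa,ES}. Ellwood \cite{Ellwood} wrote every solution as a formal gauge transform of the tachyon vacuum, with a gauge parameter that need not be invertible. Our use of very high levels to cancel low-level errors follows the idea of convex integration in fluid dynamics \cite{DS}.

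In \S\ref{sec:eom}, we will formulate the equation of motion at infinite level and state the result. In \S\ref{sec:iter}, we will solve the equation by an iterative procedure. The gauge transformation will be constructed in \S\ref{sec:gauge}, and we will discuss the scope of the result in \S\ref{sec:concl}. Appendix~\ref{sec:vertex} contains the proofs of four properties of the three-string vertex.

\section{Equations of motion at infinite level}\label{sec:eom}

Let $\cF$ be the universal Fock space, the real span of the states obtained from $c_1\vac$ by finitely many modes $\Lm_n$, $b_n$ and $c_n$. The level is $L_0+1$, and $P_N$ projects onto levels $\le N$. A string field is a formal sum of states of $\cF$ over all levels. We call it \emph{admissible} if it has ghost number one and contains only even levels. Such a field is twist even and satisfies the reality condition. As in Ref.~\cite{KT}, $\|\cdot\|$ is the $\ell^2$ norm of the coefficients in a basis made of orthonormal matter states and monomials in the ghost modes.

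We write $Q$ for the BRST charge and set
\begin{gather}
C(x,y,z)=\langle x,y*z\rangle,\qquad E(\Psi)=Q\Psi+\Psi*\Psi,\\
S(\Psi)=-2\pi^2\Big(\tfrac12\langle\Psi,Q\Psi\rangle+\tfrac13C(\Psi,\Psi,\Psi)\Big).
\end{gather}
On admissible fields $C$ is totally symmetric, and $x*y+y*x$ contains only even levels.

The action $S$ and the overlap $\OV(\Psi)=\langle\mathcal I|V(i)|\Psi\rangle$ are normalized to one for Schnabl's solution. The overlap vanishes on $Q$-exact states and on star commutators. It is the product of a matter and a ghost functional, and it satisfies
\begin{equation}\label{overlap}
\OV(c_0\omega)=0,\qquad \OV(\Lm_{-2k}c_1\vac)=3(-1)^kk\,\OV(c_1\vac)\ne0\quad(k\ge1);
\end{equation}
see Eqs.~(2.15) and (3.43) of Ref.~\cite{KKT}.

Expand $Q=\tilde Q+c_0L_0+b_0M$, and write $\Psi=\psi+c_0\omega$ with $b_0\psi=b_0\omega=0$. The $a$-gauge condition is \cite{AK1}
\begin{equation}\label{gauge}
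M\omega+a\tilde Q\psi=0\quad(a\ \text{finite}),\qquad \tilde Q\psi=0\quad(a=\infty).
\end{equation}
It does not mix levels. We denote by $V_a$ the space of admissible fields of finite level that obey it. We have $M=\{Q,c_0\}$, $[M,\tilde Q]=0$ and $\tilde Q^2=-L_0M$. On the kernel of $b_0$, the operator $M^n$ maps ghost number $1-n$ bijectively onto ghost number $1+n$ at each level \cite{AK1}.

Our result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $a\ne1$, with $a=\infty$ allowed, and let $\Phi\in V_a$ have level at most $L$. There is an admissible field $\Psi_a$ in the $a$-gauge, with $P_L\Psi_a=\Phi$, that has the following properties.}
\begin{enumerate}
\item[(i)] \emph{For every $\phi\in\cF$,}
\begin{equation}\label{limits}
\lim_{N\to\infty}\langle\phi,E(P_N\Psi_a)\rangle=0,\qquad
\lim_{N\to\infty}S(P_N\Psi_a)=\lim_{N\to\infty}\OV(P_N\Psi_a)=1 .
\end{equation}
\item[(ii)] \emph{$\Psi_a$ is the Fock expansion of $U^{-1}(Q+\Psi_\mu)U$. Here $\Psi_\mu$ is the analytic solution (\ref{Psimu}), which is gauge equivalent to Schnabl's, and $U^{\pm1}=1\pm\Lambda$. The field $\Lambda$ is a componentwise convergent series of wedge states with insertions. Evaluated term by term, the transformed field has $E=0$ and $S=\OV=1$.}
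\item[(iii)] \emph{If $a=0$, then for any $\epsilon>0$ one can also require $\|\Psi_0-\Phi\|<\epsilon$.}
\end{enumerate}
\medskip

In particular, $\Phi$ may be any of the numerical tachyon vacuum solutions of Refs.~\cite{KT,K21,KS}. The test state in (i) is arbitrary, so the out-of-gauge equations are included. By (i) and (ii), the level-truncated and the termwise evaluations of $\Psi_a*\Psi_a$, $S$ and $\OV$ agree.

\section{Iterative procedure}\label{sec:iter}

In this section we prove (i) and (iii) in a more general form.

\medskip
\noindent\textbf{Proposition 1.} \emph{Parts (i) and (iii) can be satisfied with the limits of $S$ and $\OV$ in (\ref{limits}) replaced by any real numbers $s$ and $o$.}
\medskip

Let $m(x\otimes y)=x*y$ for $x,y\in\cF$. Both $Q$ and $c_0$ are odd derivations of this product \cite{RZ}, and we let them act on $\cF\otimes\cF$ by the graded Leibniz rule. Let $\cG_\nu$ be the space of ghost-sector states of ghost number one obtained by applying $c$ modes to states of level at most $\nu$. The following properties are proved in Appendix~\ref{sec:vertex}.
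\begin{enumerate}
\item[(V1)] If $t\in\cF\otimes\cF$ and $b_0m(t)=0$, then $t=0$. The same holds in the ghost sector alone. In the matter sector alone, $m(t)=0$ implies $t=0$.
\item[(V2)] For fixed $\chi$ and $t$, and even $n\to\infty$,
\begin{equation}\label{anomaly}
\langle\Lm_{-n}\chi,m(t)\rangle=\kappa_n\langle\chi,m(t)\rangle+O(1),\qquad \kappa_n=\tfrac{65}{54}(-1)^{n/2}n .
\end{equation}
\item[(V3)] Let $\mathcal W\subset\cF\otimes\cF$ be finite dimensional, and suppose that $m(\mathcal W)$ contains only even levels. For all large even $N$, the level-$N$ component of $b_0m(t)$ is nonzero for every nonzero $t\in\mathcal W$.
\item[(V4)] There is a subspace $\cG^0_\nu\subset\cG_\nu$ of finite codimension such that the ghost vertex vanishes on $\cG_\nu^0\otimes\cG_\nu\otimes\cG_\nu$.
\end{enumerate}

\subsection{Reduction to a single step}\label{sec:step}

At every even level $2k\ge2$ there is an element of $V_a$ with overlap one. To see this, take $\zeta$ of ghost number zero and level $2k$, with $b_0\zeta=0$. For $\Psi=Q\zeta$, the left-hand side of (\ref{gauge}) is $(1-a)L_0M\zeta$, or $-L_0M\zeta$ if $a=\infty$. Since $L_0M$ is invertible here, some $\Lm_{-2k}c_1\vac+Q\zeta$ lies in $V_a$. Its overlap is nonzero by (\ref{overlap}).

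Adding a multiple of such an element above level $L$, we may assume that $\OV(\Phi)=o$. For $a=0$ this addition can have arbitrarily small norm. Indeed, the element of level $2k$ is proportional to $\Lm_{-2k}c_1\vac$ and has squared norm $O(k)$. An average of these elements with weights $1/(kH)$, where $H=\sum1/k$, has overlap one and squared norm $O(1/H)$. Taking a long range of $k$ makes $H$ as large as we like.

Fix a basis of admissible states at each level, and let $\cT_\ell$ be the span of those of level $\le\ell$. The \emph{errors} of a field at order $\ell$ are $S-s$, $\OV-o$, and the numbers $\langle\phi,E\rangle$ for the basis states $\phi$ of $\cT_\ell$.

\medskip
\noindent\textbf{Step.} \emph{Let $\Phi\in V_a$ have level at most $N$ and overlap $o$. Let $\ell\le N$ and $\epsilon>0$. There are $N'>N$ and $\Phi'\in V_a$ of level at most $N'$, with $P_N\Phi'=\Phi$ and overlap $o$, such that:}
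\begin{enumerate}
\item[(A)] \emph{every error of $\Phi'$ at order $\ell$ has modulus less than $\epsilon$;}
\item[(B)] \emph{for $N\le n\le N'$, the modulus of each such error of $P_n\Phi'$ is less than that for $\Phi$ plus $\epsilon$;}
\item[(C)] \emph{if $a=0$, then $\|\Phi'-\Phi\|<\epsilon$.}
\end{enumerate}
\medskip

Apply the step repeatedly, with $\ell=j$ and tolerance $\epsilon_j=2^{-j}\epsilon$ the $j$-th time. No step changes the earlier levels, so the result is an admissible field in the $a$-gauge. For a truncation level in the range added at step $j$, each error of order $j-1$ is less than $\epsilon_{j-1}+\epsilon_j$. Hence every error tends to zero along the full sequence of truncation levels. Test states of odd level or of other ghost numbers give zero identically. For $a=0$, the norms of the corrections have an arbitrarily small sum. Thus the step implies Proposition 1.

We begin the step in the same way for all $a$. Take $\delta_0,\delta_0'\in V_a$ with overlap one, at two different levels above $N$, and put
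\begin{equation}
\Phi_1=\Phi+\rho(\delta_0-\delta_0') .
\end{equation}
We choose $\rho\ne0$ so small that the norm and the errors change by less than $\epsilon/2$, also for the intermediate truncations. Then $\OV(\Phi_1)=o$ and $\Phi_1\notin\cT_\ell$. By (\ref{overlap}), even $c_0\Phi_1$ has nonzero components above level $\ell$. Let $N_1$ be the highest level of $\Phi_1$, and let $\nu=\max(N_1,10)$.

Next we find a nonzero $\delta_+\in V_a$, at a single even level $N_2>\max(N_1,20)$, such that
\begin{equation}\label{null}
C(\delta_+,x,y)=0\ \ \text{for } x,y\in\cT_{N_1}\oplus\mathbb R\delta_+,\qquad
\langle\delta_+,Q\delta_+\rangle=0,\qquad \OV(\delta_+)=0 .
\end{equation}
For finite $a$, define
\begin{equation}\label{R}
R=Qc_0+(1-a)c_0Q,\qquad R'=c_0Q+(1-a)Qc_0,\qquad R'R=(1-a)M^2 .
\end{equation}
If $b_0\eta=0$, then $R\eta=M\eta-ac_0\tilde Q\eta$, which obeys (\ref{gauge}). We take
\begin{equation}\label{dplus}
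\delta_+=
\begin{cases}
R\sum f_{pq}\,c_{-p}c_{-q}\,b_{-4}b_{-3}b_{-2}\vac&(a\ \text{finite}),\\[2pt]
c_0\sum f_{pq}\,c_{-p}c_{-q}\,b_{-3}b_{-2}\vac&(a=\infty),
\end{cases}
\end{equation}
where $1\le p<q$ and $p+q$ is fixed by the level $N_2$. The map $f\mapsto\delta_+$ is injective. For finite $a\ne1$ this follows from (\ref{R}), which gives $R'\delta_+\ne0$ whenever $f\ne0$.

Since $\{Q,c_n\}$ is bilinear in $c$ modes, both $\delta_+$ and $Q\delta_+$ are sums of $c$ modes acting on states of level at most $10$. In particular, $\delta_+$ involves only finitely many matter states, and its ghost factors lie in $\cG_\nu$. By (V4), requiring these factors to lie in $\cG^0_\nu$ imposes a number of linear conditions bounded independently of $N_2$. We add the condition $\OV(\delta_+)=0$. The number of unknowns $f_{pq}$ grows with $N_2$, so a nonzero solution exists for large $N_2$.

This gives the first and third equations of (\ref{null}). For the second, note that in the BPZ product each oscillator $c_{-p}$ with $p\ge1$ needs a partner $b_{-p}$ in the other state. The matter and $b$ oscillators of either state carry level at most $10$. The product therefore vanishes above level $20$.

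\subsection{Finite gauge parameter}\label{sec:finite}

We claim that the linear functional $C(\,\cdot\,,\delta_+,\delta_-)$ on
\[
\cT'=\cT_\ell\oplus\mathbb R\Phi_1\oplus\mathbb R\delta_+
\]
can be prescribed freely by a choice of $\delta_-\in V_a$ at a single level $N_3>N_2$.

For $\phi\in\cT'$ let $t_\phi=\phi\otimes\delta_++\delta_+\otimes\phi$. Take $\delta_-=Rb_0\zeta$, with $\zeta$ of ghost number zero and even level $N_3$. BPZ conjugation and the derivation property give
\begin{equation}\label{dual}
2C(\phi,\delta_+,\delta_-)=\langle Rb_0\zeta,m(t_\phi)\rangle=\pm\langle\zeta,b_0m(R't_\phi)\rangle .
\end{equation}
The part of $R't_\phi$ with ghost numbers $(1,3)$ is $\phi\otimes R'\delta_++\delta_+\otimes R'\phi$. Suppose that it vanishes, and write $\phi=\phi_0+x\delta_+$ with $\phi_0\in\cT_{N_1}$. Projecting the first factor onto levels $\le N_1$ gives $\phi_0=0$, since $R'\delta_+\ne0$. What remains is $2x\,\delta_+\otimes R'\delta_+$, so $x=0$.

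Thus $\phi\mapsto R't_\phi$ is injective. By (V3), for large even $N_3$ no nonzero $\phi\in\cT'$ makes (\ref{dual}) vanish for all $\zeta$. The claim follows by linear algebra.

We choose $\delta_-$ so that
\begin{align}
2C(\phi,\delta_+,\delta_-)&=-\langle\phi,E(\Phi_1)\rangle\qquad(\phi\in\cT_\ell),\label{c1}\\
-4\pi^2C(\Phi_1,\delta_+,\delta_-)&=s-S(\Phi_1),\label{c2}\\
C(\delta_+,\delta_+,\delta_-)&=0,\label{c3}
\end{align}
and we set
\begin{equation}\label{update}
\Phi'=\Phi_1+\lambda\delta_++\lambda^{-1}\big(\delta_--\OV(\delta_-)\,\delta_0\big).
\end{equation}
Its overlap is exactly $o$. All terms with positive powers of $\lambda$ drop out of the errors, by (\ref{null}), (\ref{c3}) and the orthogonality of different levels. For $\phi\in\cT_\ell$ we are left with
\begin{align}
\langle\phi,E(\Phi')\rangle&=\langle\phi,E(\Phi_1)\rangle+2C(\phi,\delta_+,\delta_-)+O(\lambda^{-1}),\label{e1}\\
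S(\Phi')&=S(\Phi_1)-4\pi^2C(\Phi_1,\delta_+,\delta_-)+O(\lambda^{-1}).\label{e2}
\end{align}
Hence (A) holds for large $\lambda$. A truncation below level $N_3$ does not contain $\delta_-$, and $\lambda\delta_+$ does not contribute to its errors, by (\ref{null}). These errors differ from those of the corresponding truncation of $\Phi_1$ by $O(\lambda^{-1})$. This proves (B) with $N'=N_3$.

\subsection{The Landau gauge}

For $a=\infty$, every admissible state of the form $c_0\omega$ lies in $V_\infty$ and has zero overlap. The vertex $C$ vanishes on three such states, because $c_0$ is a nilpotent derivation.

Split $\cT_\ell=\cT^b\oplus\cT^c$ into the kernels of $b_0$ and $c_0$, and put $\cT''=\cT^b\oplus\mathbb R\Phi_1$. By the choice of $\Phi_1$, the operator $c_0$ is injective on $\cT''$. For $\phi\in\cT^c$ and $\phi'\in\cT''$, let
\[
t=\phi\otimes\Phi_1+\Phi_1\otimes\phi+\phi'\otimes\delta_++\delta_+\otimes\phi' .
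\]
The part of $c_0t$ with ghost numbers $(2,1)$ is $c_0\Phi_1\otimes\phi+c_0\phi'\otimes\delta_+$. Since $\phi$ and $\delta_+$ lie at different levels, it vanishes only if $\phi=\phi'=0$. Moreover, $\langle c_0b_0\zeta,m(t)\rangle=\pm\langle\zeta,b_0m(c_0t)\rangle$. By (V3), a state $\delta=c_0\omega$ at a large even level $N_3$ can therefore be chosen to give any pair of functionals $C(\,\cdot\,,\Phi_1,\delta)$ on $\cT^c$ and $C(\,\cdot\,,\delta_+,\delta)$ on $\cT''$.

We choose two such states at the same level $N_3$. The first, $\delta_1$, satisfies
\[
2C(\phi,\Phi_1,\delta_1)=-\langle\phi,E(\Phi_1)\rangle\quad(\phi\in\cT^c),\qquad
C(\phi',\delta_+,\delta_1)=0\quad(\phi'\in\cT'').
\]
The second, $\delta_-$, satisfies (\ref{c1}) on $\cT^b$ and (\ref{c2}), with $\Phi_1$ replaced by $\Phi_1+\delta_1$ on the right-hand sides. We set
\begin{equation}
\Phi'=\Phi_1+\lambda\delta_++\delta_1+\lambda^{-1}\delta_- .
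\end{equation}
For $\phi\in\cT^c$, the error is $\langle\phi,E(\Phi_1)\rangle+2C(\phi,\Phi_1,\delta_1)+O(\lambda^{-1})$. For $\phi\in\cT^b$ and for the action, (\ref{e1}) and (\ref{e2}) hold with $E(\Phi_1+\delta_1)$ and $S(\Phi_1+\delta_1)$ as their first terms. All errors are thus $O(\lambda^{-1})$, which gives (A). Property (B) follows from (\ref{null}) as before.

\subsection{Normalizable solutions in the Siegel gauge}

The term $\lambda\delta_+$ in (\ref{update}) has a large norm. For $a=0$ we can replace it by a term of small norm, using (V2). In this case $R=M$, so $\delta_+$ is the matter vacuum times a ghost state $g\in\cG^0_\nu$. Let $\cG'$ be the space of ghost states $x$ of ghost number one with $b_0x=0$ and $C^{\rm gh}(x,g,g)=0$, where $C^{\rm gh}$ is the ghost vertex. Let $\mathcal Y$ be the tensor product of the whole matter space with $\cG'$.

We first show that (\ref{c1}) and (\ref{c2}) can be solved with $\delta_-\in\mathcal Y$ above level $N_1$. If this were not possible, some nonzero $\phi\in\cT_\ell\oplus\mathbb R\Phi_1$ would have $\langle\chi,m(t_\phi)\rangle=0$ for all such $\chi$. The modes $\Lm_{-n}$ preserve $\mathcal Y$, so by (V2) this would hold for all $\chi\in\mathcal Y$.

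Write $\phi=\sum_iu_i\otimes g_i$, with matter states $u_i$ and linearly independent ghost states $g_i$ of level $\le N_1$. Let $C^{\rm m}$ be the matter vertex, and let $1$ denote the matter vacuum. For each matter state $u$, the functional $x\mapsto\langle u\otimes x,m(t_\phi)\rangle$ on the kernel of $b_0$ vanishes on $\cG'$. It is therefore a multiple of $C^{\rm gh}(x,g,g)$. By (V1) in the ghost sector,
\[
\sum_i\big[C^{\rm m}(u,u_i,1)\,g_i\otimes g+C^{\rm m}(u,1,u_i)\,g\otimes g_i\big]\in\mathbb R\,g\otimes g .
\]
Since $g$ has level $N_2>N_1$, all $C^{\rm m}(u,u_i,1)$ vanish. By (V1) in the matter sector $u_i=0$, which is a contradiction.

Thus $\delta_-$ exists. Its ghost factors lie in $\cG'$, so
\begin{equation}\label{AA}
C(A\delta_+,A\delta_+,\delta_-)=0
\end{equation}
for every linear combination $A$ of the modes $\Lm_{-n}$ with $n$ even. We discard the odd levels of $\delta_-$, which contribute to none of (\ref{c1}), (\ref{c2}) and (\ref{AA}).

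Now replace $\lambda\delta_+$ in (\ref{update}) by $\lambda A\delta_+$, where
\begin{equation}
A=\frac1H\sum_{n}\frac{\Lm_{-n}}{n\,\kappa_n},\qquad H=\sum_n\frac1n ,
\end{equation}
and the sums run over even $n$ with $n_0\le n\le n_1$. We take $n_0$ larger than all levels used so far. The relations (\ref{null}) hold for $\delta_+$ because its ghost factors vanish; for the kinetic term the ghost factor is $\langle g,c_0g\rangle$. They therefore hold for $A\delta_+$ and for all its truncations, as does (\ref{AA}).

By (V2), a truncation of $A\delta_+$ couples to any two of the fixed lower-level states as $\theta\delta_+$ does, up to $O(1/n_0)$. Here $\theta\in[0,1]$ is the partial sum of the weights $1/(nH)$. Each error of the corresponding truncation of $\Phi'$ is thus $(1-\theta)$ times that of $\Phi_1$, up to $O(\lambda^{-1})+O(1/n_0)$, uniformly in $n_1$. Truncations below $A\delta_+$ differ from those of $\Phi_1$ by $O(\lambda^{-1})$. This gives (A) and (B) for large $\lambda$ and $n_0$.

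Finally, $\|\Lm_{-n}\vac\|^2=\frac{13}{6}(n^3-n)$ gives
\begin{equation}
\|\lambda A\delta_+\|^2\le{\rm const}\cdot\lambda^2\|g\|^2/H .
\end{equation}
We choose $n_1$ last, so that $H$ is large, and obtain (C). This completes the proof of Proposition 1.

\section{Gauge transformation to the analytic solution}\label{sec:gauge}

We now prove part (ii), omitting the symbol $*$. We use the fields $K,B,c$ in the conventions of Ref.~\cite{ES}:
\[
[K,B]=0,\quad\{B,c\}=1,\quad B^2=c^2=0,\quad QB=K,\quad Qc=cKc,\quad\Omega^t=e^{-tK}.
\]
With $\partial=[K,\,\cdot\,]$, all $\partial^kc$ anticommute with each other, and they anticommute with $B$ for $k\ge1$. For $\mu>0$ define
\begin{gather}
\Psi_\mu=G^{-1}\,c(\mu+K)Bc\,G^{-1},\label{Psimu}\\
G=\sqrt{1+K/\mu}=\Big(1+\frac K\mu\Big)\int_0^\infty\frac{dt\,e^{-t}}{\sqrt{\pi t}}\,\Omega^{t/\mu}.\label{G}
\end{gather}
For $\mu=1$ this is the real solution of Erler and Schnabl. They showed that it has $S=\OV=1$ and is gauge equivalent to Schnabl's solution \cite[\S2 and Appendix B]{ES}. The other values of $\mu$ are obtained by the reparametrization $(K,B,c)\to(K/\mu,B/\mu,\mu c)$, and they have the same properties.

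We say that a series of string fields \emph{converges componentwise} if each Fock coefficient receives only finitely many nonzero terms. Products of such series are taken term by term.

\medskip
\noindent\textbf{Proposition 2.} \emph{For all $\mu>0$ outside a countable set, every admissible field is the Fock expansion of $U^{-1}(Q+\Psi_\mu)U$, with $U^{\pm1}=1\pm\Lambda$ as in part (ii). The transformation preserves the reality condition, and every polynomial in $\Psi_\mu$, $\Lambda$ and $Q\Lambda$ converges componentwise.}

\subsection{Gauge parameters with vanishing products}

Let $\xi=\partial c\,\partial^2c$, so that $Q\xi=c\,\partial c\,\partial^3c$. Let $\mathcal X$ be the span of $\xi$, $c\xi$ and $Q\xi$. This space is closed under $Q$, because $Q(c\xi)=0$.

For $X,X'\in\mathcal X$ we have $XX'=0$, since both contain $\partial c$. We also have $X\,\partial X'=0$. Indeed, the only term in any $\partial X'$ that lacks $\partial c$ is $c\,\partial^2c\,\partial^3c$, and each $X$ contains $c$ or $\partial^2c$. Therefore
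\begin{equation}\label{XX}
XG^2X'=X(1+K/\mu)X'=0 .
\end{equation}
Next, $\partial c\,\xi=0$ and $[B,\xi]=0$ give $c(\mu+K)Bc\,\xi=c(\mu+K)\xi=(\mu+K)c\xi$. Hence
\begin{equation}\label{act}
\Psi_\mu G\xi=\mu\,Gc\xi,\qquad \Psi_\mu Gc\xi=\Psi_\mu G\,Q\xi=0 .
\end{equation}
The mirror images of these relations hold for multiplication from the right.

Let $\cN$ be the span of the fields $GXZX'G$ with $X,X'\in\mathcal X$ and $Z\in\cF$. By (\ref{XX}) and (\ref{act}), it is closed under $Q$ and under multiplication by $\Psi_\mu$, and
\begin{equation}\label{NN}
\cN\cN=0,\qquad\Psi_\mu^2\,\cN=\cN\,\Psi_\mu^2=0 .
\end{equation}
For $\Lambda\in\cN$ of ghost number zero, $U=1+\Lambda$ has the inverse $1-\Lambda$. The finite gauge transformation is then exactly linear:
\begin{equation}\label{linear}
U^{-1}(Q+\Psi_\mu)U=\Psi_\mu+D\Lambda,\qquad D\Lambda=Q\Lambda+\Psi_\mu\Lambda-\Lambda\Psi_\mu .
\end{equation}

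\subsection{Matching the Fock coefficients}

Fix a level $k$, and let $\Lambda=GWG$ with $W=\xi Z\xi$. By (\ref{act}),
\begin{equation}\label{four}
\big(\Lambda,\ \mu^{-1}\Psi_\mu\Lambda,\ \mu^{-1}\Lambda\Psi_\mu,\ \mu^{-2}\Psi_\mu\Lambda\Psi_\mu\big)=G\,(W,\ cW,\ Wc,\ cWc)\,G .
\end{equation}
We show that these four fields can be prescribed independently up to level $k$.

Multiplying a Fock state from the left or the right by $c$, $\partial c$ or $\partial^2c$ inserts an operator at $y=\pm1$ in the local coordinate $y$. The six operators $\gamma_1,\dots,\gamma_6$ obtained in this way are independent linear combinations of $\partial_y^jc(y)$ at $y=\pm1$, with $j=0,1,2$. We label them so that $W=\pm\gamma_1\gamma_2\gamma_3\gamma_4Z$, while $\gamma_5$ and $\gamma_6$ represent $c$.

Since $\{c(y),b_{-n}\}=y^{1-n}$, the matrix $\{\gamma_i,b_{-n}\}$ with $k<n\le k+6$ is invertible. Otherwise, a nonzero polynomial of degree at most five would have triple zeros at both $y=1$ and $y=-1$. Thus there are combinations $\beta_j$ of these six modes with $\{\gamma_i,\beta_j\}=\delta_{ij}$. Each $\beta_j$ raises the level by more than $k$, so $P_k\beta_j=0$.

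Take $\chi_0,\chi_1,\chi_2,\chi_3$ of level $\le k$, with ghost numbers $0,1,1,2$, and set
\begin{equation}\label{Z}
Z=\beta_4\beta_3\beta_2\beta_1\,\big(\chi_0+\beta_5\chi_1+\beta_6\chi_2+\beta_5\beta_6\chi_3\big).
\end{equation}
Move all the $\beta$'s to the left. Under $P_k$, only the terms in which every $\beta$ is contracted survive. Up to an overall sign in each entry, the projections of $W$, $cW$, $Wc$ and $cWc$ are
\[
\chi_0,\qquad\chi_1+P_k\gamma_5\chi_0,\qquad\chi_2+P_k\gamma_6\chi_0,\qquad
\chi_3+P_k(\gamma_6\chi_1-\gamma_5\chi_2+\gamma_6\gamma_5\chi_0).
\]
This linear map of the $\chi_i$ is triangular and invertible.

It remains to include the factors $G$. Let $Y$ be one of $W$, $cW$, $Wc$ and $cWc$, and let $\phi\in\cF$. The function $F(t_1,t_2)=\langle\phi,\Omega^{t_1}Y\Omega^{t_2}\rangle$ is a correlator of local operators on a cylinder of circumference $2+t_1+t_2$. Its distinct insertion points are separated by at least $1/2$. Hence $F$ is smooth for $t_1,t_2\ge0$, and it and its derivatives grow at most polynomially.

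By (\ref{G}), $\langle\phi,GYG\rangle$ is then analytic in $\mu>0$, and it tends to $F(0,0)$ as $\mu\to\infty$. Consider the map from $(\chi_0,\dots,\chi_3)$ to the projection $P_k$ of (\ref{four}). Its determinant is analytic in $\mu$ and nonzero for large $\mu$, so it has only countably many zeros. From now on we fix $\mu$ outside the union of these zeros over all $k$.

Let $\Psi$ be the given admissible field. For $k=0,2,4,\dots$, we define $\Lambda_k\in\cN$ recursively by
\begin{equation}\label{rec}
P_k\Lambda_k=0,\qquad P_k(\Psi_\mu\Lambda_k\Psi_\mu)=0,\qquad
P_k(\Psi_\mu\Lambda_k)=-P_k(\Lambda_k\Psi_\mu)=\tfrac12X_k,
\end{equation}
where
\[
X_k=P_k\Big(\Psi-\Psi_\mu-\sum_{j<k}D\Lambda_j\Big).
\]
These conditions give $P_kD\Lambda_k=X_k$.

The reality conjugation $\ddagger$ reverses products and fixes $G$, $\xi$ and $\Psi_\mu$. On fields of ghost number one with real coefficients, it multiplies level $n$ by $(-1)^n$. If $X_k$ is admissible, then $-\Lambda_k^\ddagger$ also solves (\ref{rec}). By averaging we may assume that $\Lambda_k^\ddagger=-\Lambda_k$, and then $D\Lambda_k$ is admissible. It follows by induction that each $X_k$ is admissible and lies purely at level $k$.

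Set $\Lambda=\sum_k\Lambda_k$. By (\ref{NN}), every word in $\Psi_\mu$, $\Lambda$ and $Q\Lambda$ with two factors $\Lambda$ or $Q\Lambda$ vanishes term by term. The nonzero words with one such factor are $\Psi_\mu^i\Lambda\Psi_\mu^j$ with $i,j\in\{0,1\}$ and, up to sign, their BRST variations. By (\ref{rec}), the $k$-th term of each of them vanishes below level $k$. All these series therefore converge componentwise. Equation (\ref{linear}) holds for $\Lambda$, with $U^\ddagger=U^{-1}$, and its right-hand side has the Fock expansion $\Psi$.

\subsection{Evaluation of gauge invariants}

Since $D^2=0$ and $\cN\cN=0$, the field $\Psi_\mu+\sum_kD\Lambda_k$ solves the equation of motion term by term.

In the action, we use $\langle\Psi_\mu,QD\Lambda_k\rangle=\langle Q\Psi_\mu,D\Lambda_k\rangle$ and $Q\Psi_\mu=-\Psi_\mu^2$. Every term other than $S(\Psi_\mu)$ then contains either two elements of $\cN$, or $\Psi_\mu^2$ next to an element of $\cN$. Each of these terms vanishes separately by (\ref{NN}). Each $D\Lambda_k$ is a $Q$-exact field plus a commutator, so it has zero overlap. We conclude that
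\begin{equation}
S=S(\Psi_\mu)=1,\qquad\OV=\OV(\Psi_\mu)=1,
\end{equation}
with no dependence on the order of summation. This proves Proposition 2. The theorem follows by applying it to the field given by Proposition 1 with $s=o=1$.

\section{Concluding remarks}\label{sec:concl}

We have shown that each numerical $a$-gauge solution with $a\ne1$ is the low-level part of a field that obeys the gauge condition at all levels and solves every component of the equation of motion in the limit. Its two invariants are exactly those of Schnabl's solution, both in level truncation and as a series of wedge states. This gives exact statements, for all levels and all $a\ne1$, of properties that had been observed approximately up to level $20$, or $30$ in the Siegel gauge.

The same constructions limit what can be inferred from these properties. By Proposition 1, a solution with the same low-level coefficients can have any action and any overlap, even unequal ones. In the Siegel gauge, such solutions are dense among the normalizable admissible fields. By Proposition 2, even the zero field is the Fock expansion of a gauge transform of the tachyon vacuum. Componentwise convergence, with or without a finite norm, therefore does not select a unique vacuum. The equivalence in part (ii) holds in the algebra of componentwise convergent series, and it is weaker than equivalence by a gauge parameter with controlled high-level behavior.

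Several questions remain open. We have no bound on the coefficients of $\Lambda$, or on those of $\Psi_a$ for $a\ne0$. Our fields are not obtained by the Newton iteration of Ref.~\cite{KT}, whose convergence at infinite level is unproved. Finally, Ref.~\cite{KT} also measured $\|P_NE\|/\|\Psi\|$ at truncation level $N$, and we do not claim that this ratio tends to zero for our fields. It involves all components up to the cutoff at once, so it is not covered by our non-uniqueness result. It is therefore a natural candidate for the additional condition needed to single out the physical tachyon vacuum.

\appendix
\section{Properties of the Three-String Vertex}\label{sec:vertex}

After doubling, the vertex is a correlator on the $w$-sphere with punctures at the three cube roots of unity. The local coordinate of the first string is given by
\begin{equation}
w=f(y)=\Big(\frac{1+iy}{1-iy}\Big)^{2/3}.
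\end{equation}
The other two punctures lie outside the image of $|y|\le1$. For three Fock states, an additional insertion of $T^{({\rm m})}(w)$, $b(w)$ or $c(w)$ gives a rational differential with poles only at the punctures. This is the standard origin of the conservation laws \cite{RZ}.

\medskip
\noindent\emph{Proof of (V1).} We first use an analytic continuation argument of Reeh--Schlieder type \cite{RS}. Suppose that $m(t)=0$, and insert one of the three fields above. All Laurent coefficients at the first puncture vanish, so the rational function vanishes identically. Expanding it at the other two punctures, we see that the kernel of $m$ is invariant under the modes acting on either factor separately. Any Schwarzian terms multiply $m(t)$ and drop out.

The matter vacuum module with central charge $26$ and the ghost Fock space are irreducible. Hence a nonzero $t$ can be mapped by modes to $c_1\vac\otimes c_1\vac$, whose star product is nonzero. Thus $m$ is injective. The same argument applies to each sector separately.

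Now suppose only that $b_0\Xi=0$, where $\Xi=m(t)$. Since $\{b_0,c(y)\}=y$, we have
\[
y\,\langle\chi,\Xi\rangle=\langle c(y)b_0\chi,\Xi\rangle\qquad(|y|<1).
\]
The right-hand side is $v(f(y))/f'(y)$, with a vector field $v$ that is regular at $w=0$. As $y\to i$, $f'(y)$ diverges and this expression tends to zero. This is the familiar vanishing of the midpoint ghost on a star product. Therefore $\Xi=0$, and so $t=0$.

\medskip
\noindent\emph{Proof of (V2).} The Schwarzian derivative is $\{f,y\}=-\frac{10}{9}(1+y^2)^{-2}$. Thus
\begin{equation}
\langle T^{({\rm m})}(y)\chi,m(t)\rangle=-\frac{65}{27}\,\frac{\langle\chi,m(t)\rangle}{(1+y^2)^2}+f'(y)^2\,r(f(y)),
\end{equation}
where $r(w)\,dw^2$ is regular at $w=0$ and $w=\infty$. The left-hand side of (\ref{anomaly}) is the coefficient of $y^{n-2}$, and the first term contributes $\kappa_n\langle\chi,m(t)\rangle$.

The second term is analytic in $0<|y|\le1$ except at $y=\pm i$, where it is $O(|y\mp i|^{-2/3})$. Its Laurent coefficients can therefore be computed on the unit circle, where it is integrable. They are bounded, as required.

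\medskip
\noindent\emph{Proof of (V3).} Suppose that, for infinitely many even $N$, there is a unit vector $t_N\in\mathcal W$ for which the level-$N$ component of $b_0m(t_N)$ vanishes. A subsequence converges to some $t\ne0$. For any $\chi$ of even level $j$, we have $\langle\Lm_{-(N-j)}b_0\chi,m(t_N)\rangle=0$.

Divide by $\kappa_{N-j}$ and use (V2), whose remainder is uniform on the unit sphere of $\mathcal W$. The limit gives $\langle b_0\chi,m(t)\rangle=0$. For $\chi$ of odd level this holds by assumption. Hence $b_0m(t)=0$, which contradicts (V1).

\medskip
\noindent\emph{Proof of (V4).} The space $\cG_\nu$ is spanned by the states
\[
c_{-q_1}\cdots c_{-q_r}\,b_{-p_1}\cdots b_{-p_r}\,c_1\vac,\qquad q_i\ge0,\quad p_i\ge1,\quad\sum_ip_i\le\nu .
\]
There are finitely many choices of the $b$ oscillators on the three strings. For each choice, replace all the modes $c_{-q}$ by insertions $c(w_i)$. In each variable $w_i$, the resulting correlator is a rational vector field with poles of order at most $\nu$ at the punctures. Such vector fields form a finite-dimensional space.

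The correlator is thus a finite sum of products of functions of one variable. Extracting the modes by contour integrals, we find that the vertex depends on the state of the first string only through finitely many linear functionals. Their common kernel is $\cG^0_\nu$.

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B \textbf{268} (1986), 253.
\bibitem{SZ} A.~Sen and B.~Zwiebach, hep-th/9912249.
\bibitem{Schnabl} M.~Schnabl, hep-th/0511286.
\bibitem{KKT} T.~Kawano, I.~Kishimoto and T.~Takahashi, arXiv:0804.1541.
\bibitem{KT} I.~Kishimoto and T.~Takahashi, arXiv:0902.0445.
\bibitem{AK1} M.~Asano and M.~Kato, hep-th/0611189.
\bibitem{AK2} M.~Asano and M.~Kato, hep-th/0611190.
\bibitem{HS} H.~Hata and S.~Shinohara, hep-th/0009105.
\bibitem{K21} I.~Kishimoto, arXiv:2109.02003.
\bibitem{KS} M.~Kudrna and M.~Schnabl, arXiv:1812.03221.
\bibitem{Okawa} Y.~Okawa, hep-th/0603159.
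\bibitem{ES} T.~Erler and M.~Schnabl, arXiv:0906.0979.
\bibitem{Ellwood} I.~Ellwood, arXiv:0903.0390.
\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi, Jr., Ann.\ of Math.\ \textbf{170} (2009), 1417.
\bibitem{RZ} L.~Rastelli and B.~Zwiebach, hep-th/0006240.
\bibitem{RS} H.~Reeh and S.~Schlieder, Nuovo Cim.\ \textbf{22} (1961), 1051.
\end{thebibliography}

\end{document}
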